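\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\Cov}[1]{\mathfrak C^{o}_{#1}}
\newcommand{\hdim}{h_{\mathrm{dim}}}
\newcommand{\htop}{h_{\mathrm{top}}}

\begin{document}

\title[Dimensional entropy via an extremal subset]{Dimensional Entropy of Stable Sets and Fibres\\ via an Extremal Subset}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short, self-contained proofs of three theorems of He and Zhang on actions of amenable groups.
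\begin{enumerate}
\item The dimensional entropy of stable sets determines topological conditional entropy (Theorem~\ref{stable}).
\item A factor map lowers the dimensional entropy of a set by at most the topological entropy of the fibres (Theorem~\ref{image}).
\item The dimensional entropy of the fibres determines relative topological entropy (Theorem~\ref{fibre}).
\end{enumerate}
All three follow from one estimate, obtained by maximizing a function over the subsets of a finite set. This replaces both the Lindenstrauss covering lemma and the enumeration of almost disjoint families. It also removes the growth condition on the F\o lner sequence from (1) and (3). An example shows that temperedness cannot be removed, which answers a question of He and Zhang.
\end{abstract}

\maketitle

\section{Introduction}

Bowen \cite{Bow73} defined the dimensional entropy of a subset of a dynamical system by analogy with Hausdorff dimension, and proved that for the whole space it equals topological entropy. Zheng and Chen \cite{ZC16} carried the definition and the equality over to amenable groups by means of ergodic theory, and Dou and Zhang \cite{DZ17} then gave a topological proof. For subsets which are not invariant the two entropies can differ. Nevertheless, He and Zhang \cite{HZ26} showed that the dimensional entropies of stable sets and of fibres recover two global invariants: Misiurewicz's topological conditional entropy \cite{Mis76} and the relative entropy of a factor map. Our purpose is to prove their results more simply.

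\smallskip

We fix a countably infinite amenable group $G$ and a \emph{F\o lner sequence} $\{F_n\}$ in it. Thus the sets $F_n\subset G$ are finite and non-empty, and $|F_n\triangle gF_n|=o(|F_n|)$ for every $g\in G$. As $G$ is infinite, $|F_n|\to\infty$. The sequence is \emph{tempered}, with constant $C$, if
\begin{equation}\label{tempered}
\Bigl|\bigcup_{k<n}F_k^{-1}F_n\Bigr|\le C|F_n|\qquad(n\ge2).
\end{equation}
Much of the earlier work also assumes the growth condition
\begin{equation}\label{growth}
|F_n|/\log n\to\infty .
\end{equation}
A \emph{$G$-action} $(X,G)$ is an action by homeomorphisms on a non-empty compact metric space, whose metric is always written $d$. A \emph{factor map} is a continuous equivariant surjection. For $x\in X$, $\varepsilon\ge0$ and $F\subset G$ put
\[
B^F_\varepsilon(x)=\{x'\in X: d(gx,gx')\le\varepsilon\text{ for all }g\in F\},
\qquad \Gamma_\varepsilon(x)=B^G_\varepsilon(x).
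\]
The set $\Gamma_\varepsilon(x)$ is the \emph{$\varepsilon$-stable set} of $x$. The entropies are defined in Section~\ref{prelim}.

\subsection*{Statements of the main results and strategy}

The first result is \cite[Theorem 1.1]{HZ26} without the hypothesis \eqref{growth}. That theorem answered a question of Dou, Wang and Zhang \cite{DWZ25}, who had proved the corresponding formula with $\htop$ in place of $\hdim$.

\begin{theorem}\label{stable}
For every $G$-action $(X,G)$ and every tempered F\o lner sequence $\{F_n\}$,
\[
h^*(X,G)=\lim_{\varepsilon\to0}\,\sup_{x\in X}\hdim(\Gamma_\varepsilon(x),\{F_n\}).
\]
\end{theorem}

The next two results are \cite[Theorems 1.2 and 1.3]{HZ26}, the latter again without \eqref{growth}. For a single transformation they are due to Oprocha and Zhang \cite{OZ11}.

\begin{theorem}\label{image}
For every factor map $\pi:(X,G)\to(Y,G)$, every F\o lner sequence $\{F_n\}$ and every non-empty $E\subset X$,
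\[
\hdim(E,\{F_n\})\le\hdim(\pi(E),\{F_n\})+\sup_{y\in Y}\htop(\pi^{-1}(y),\{F_n\}).
\]
\end{theorem}

\begin{theorem}\label{fibre}
For every factor map $\pi:(X,G)\to(Y,G)$ and every tempered F\o lner sequence $\{F_n\}$,
\[
\htop(G,X|\pi)=\sup_{y\in Y}\hdim(\pi^{-1}(y),\{F_n\}).
\]
\end{theorem}

The three theorems are deduced from Proposition~\ref{key}, which bounds the covering number $N(\cU^F,Z)$ when $Z$ is the preimage of a Bowen ball. We prove it by repeatedly improving the trivial bound. Given $F$ and $Z$, choose $A\subset F$ to maximize
\[
\log N(\cU^A,Z)-\mu|A|-b(A),
\]
where $\mu$ is the target rate and $b$ measures the boundary of $A$. By maximality, deleting a large F\o lner set which lies mostly inside $A$ lowers the covering number by a large factor. Small dimensional entropy supplies, at each point well inside $F$, a F\o lner set whose deletion does not. These sets therefore stick out of $A$, and a maximal inequality shows that $A$ misses a fixed proportion of $F$. The old bound for $A$ now gives a better bound for $F$.

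\subsection*{Further comments}

The proofs in \cite{HZ26} use three covering propositions; the one for Theorem~\ref{stable} is taken from \cite[Proposition 4.1]{HZZ26}. As in \cite{DZ17}, the method is to construct covers at many widely separated scales and to extract an almost disjoint, almost covering family of tiles by Lindenstrauss's lemma \cite[Corollary 2.7]{Lin01}. For Theorems~\ref{stable} and~\ref{fibre} this family depends on the point being covered, so the possible families must then be counted, and this is where \eqref{growth} enters. A second proof of Theorem~\ref{fibre} under \eqref{growth}, due to Dou, Wang and Zhou and described in \cite{HZ26}, uses a relative Shannon--McMillan--Breiman theorem and a variational principle. The proof below needs none of these tools. Its only combinatorial input is Lemma~\ref{maximal}, which we prove in full.

Several ingredients come from elsewhere. Lemma~\ref{maximal} is the maximal inequality of Lindenstrauss \cite{Lin01} for subsets of $G$. We prove it by a known greedy selection; see Weiss \cite{Wei03} and Qu, Liang and Zhang \cite[Lemma 4.3]{QLZ26}. The latter paper is the closest to ours in method. It proves a fibre formula for mean dimension by gaining on a fixed proportion of $F$ and bounding the remainder, with the help of quasi-tilings, by the unknown global rate. Our improvement step follows the same principle. In \cite{QLZ26}, however, one family of tiles serves a whole fibre, so the counting problem does not arise. What we add is the extremal subset, which disposes of that problem. It is a set-valued analogue of the record times of a subadditive sequence used by Karlsson \cite{Kar01}. The comparison of covering numbers before and after a deletion resembles Rosenfeld's counting method \cite{Ros22}.

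\subsection*{The role of temperedness}

He and Zhang asked whether Theorem~\ref{stable} holds for every F\o lner sequence \cite[Question 1.4]{HZ26}. It does not, even under \eqref{growth}.

\begin{theorem}\label{example}
There are a $\Z$-action $(X,\Z)$ and a F\o lner sequence $\{F_n\}$ satisfying \eqref{growth} such that $h^*(X,\Z)=\infty$ and $\hdim(X,\{F_n\})=0$.
\end{theorem}

Since topological entropy is at least $h^*$, Theorem~\ref{fibre} also fails along this sequence, with $Y$ a point. The sequence lists many translates of each interval, a device also used for mean dimension in \cite[Section 5]{QLZ26}.

\subsection*{Organization of the paper}

Section~\ref{prelim} contains the maximal inequality and the definitions. Section~\ref{sec-stable} proves Proposition~\ref{key} and Theorem~\ref{stable}. Theorems~\ref{image} and~\ref{fibre} are deduced in Sections~\ref{sec-image} and~\ref{sec-fibre}. Section~\ref{sec-example}, which is independent of these proofs, gives the example.

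\section{Preliminaries}\label{prelim}

\subsection{Basic facts on amenable groups}

A \emph{boundary function} is a function on the finite subsets of $G$ of the form
\[
b(F)=\sum_{k\in K}s_k\,|F\triangle kF|,\qquad K\subset G\text{ finite},\quad s_k\ge0.
\]
We write $b_K$ when all $s_k=1$. Non-negative linear combinations of boundary functions are boundary functions, and
\begin{equation}\label{boundary}
b(Fg)=b(F),\qquad b(A\setminus T)\le b(A)+b(T),\qquad b(F_n)=o(|F_n|).
\end{equation}
The middle inequality holds because $(A\setminus T)\triangle k(A\setminus T)\subset(A\triangle kA)\cup(T\triangle kT)$. Moreover,
\begin{equation}\label{interior}
|\{g\in F:Kg\subset F\}|\ge|F|-\sum_{k\in K}|kF\setminus F|\ge|F|-b_K(F).
\end{equation}

\begin{lemma}\label{maximal}
Let $\{F_n\}$ be tempered with constant $C$, let $0<\theta<1$, and put $c=\frac2\theta\bigl(C+\frac2\theta\bigr)$. Then for every finite $S\subset G$,
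\[
\bigl|\{g\in G:|F_ng\cap S|>\theta|F_n|\text{ for some }n\}\bigr|\le c|S|.
\]
\end{lemma}

\begin{proof}
Call $(n,g)$ \emph{heavy} if $|F_ng\cap S|>\theta|F_n|$. This forces $|F_n|<|S|/\theta$ and $g\in F_n^{-1}S$, so there are finitely many heavy pairs. Go through them in order of non-increasing $n$. Keep $(n,g)$ if its set $F_ng$ contains at least $\frac\theta2|F_n|$ points of $S$ not covered by the sets of the pairs kept earlier. The sum $w$ of the numbers $|F_n|$ over all kept pairs is then at most $\frac2\theta|S|$.

Let $W_n$ be the union of the sets of the kept pairs with index $n$. If $(n,g)$ is heavy, whether kept or not, then at least $\frac\theta2|F_n|$ points of $F_ng$ lie in $\bigcup_{m\ge n}W_m$. So one of two cases occurs.
\begin{itemize}
\item $F_ng$ meets $F_mg'$ for a kept pair $(m,g')$ with $m>n$. Then $g\in\bigcup_{k<m}F_k^{-1}F_mg'$. By \eqref{tempered}, this accounts for at most $Cw$ elements $g$.
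\item $|F_ng\cap W_n|\ge\frac\theta2|F_n|$. Since $\sum_{g\in G}|F_ng\cap W_n|=|F_n||W_n|$, this accounts for at most $\sum_n\frac2\theta|W_n|\le\frac2\theta w$ elements $g$.
\end{itemize}
The total is at most $(C+\frac2\theta)w\le c|S|$.
\end{proof}

\subsection{Entropies of amenable group actions}

Let $\Cov X$ be the set of finite open covers of $X$. For $\cU\in\Cov X$ and finite $F\subset G$, the cover $\cU^F$ consists of the sets $\bigcap_{g\in F}g^{-1}U_g$ with $U_g\in\cU$. In particular $\cU^\emptyset=\{X\}$ and $g^{-1}\cU^F=\cU^{Fg}$. We write $N(\cU,Z)$ for the least number of elements of $\cU$ needed to cover $Z\subset X$.

\subsubsection{Conditional and relative entropy}
For $\cU,\cV\in\Cov X$ and a factor map $\pi:(X,G)\to(Y,G)$, set
\begin{align*}
h(G,\cU|\cV)&=\lim_{n\to\infty}\frac1{|F_n|}\log\max_{V\in\cV^{F_n}}N(\cU^{F_n},V),\\
\htop(G,\cU|\pi)&=\lim_{n\to\infty}\frac1{|F_n|}\log\max_{y\in Y}N(\cU^{F_n},\pi^{-1}(y)).
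\end{align*}
The \emph{topological conditional entropy} and the \emph{relative topological entropy} are
\[
h^*(X,G)=\inf_{\cV}\sup_{\cU}h(G,\cU|\cV),\qquad
\htop(G,X|\pi)=\sup_{\cU}\htop(G,\cU|\pi).
\]
It is standard that the two limits exist and do not depend on the F\o lner sequence \cite{OW87}. The proofs of Theorems~\ref{stable}--\ref{fibre} do not rely on this: they remain valid if the limits are read as upper limits.

\subsubsection{Entropies of subsets}
For non-empty $Z\subset X$, $\lambda>0$ and $p\in\N$, let
\[
M_{\lambda,p}(Z,\cU)=\inf\sum_i e^{-\lambda|F_{n_i}|},
\]
the infimum being over finite or countable covers of $Z$ by sets $U_i\in\cU^{F_{n_i}}$ with $n_i\ge p$. This quantity is non-decreasing in $p$ and non-increasing in $\lambda$. Define
\begin{align*}
\hdim(Z,\cU,\{F_n\})&=\inf\{\lambda>0:M_{\lambda,p}(Z,\cU)=0\text{ for all }p\},\\
\htop(Z,\cU,\{F_n\})&=\limsup_{n\to\infty}\frac1{|F_n|}\log N(\cU^{F_n},Z).
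\end{align*}
The suprema over $\cU\in\Cov X$ are the \emph{dimensional entropy} $\hdim(Z,\{F_n\})$ and the \emph{topological entropy} $\htop(Z,\{F_n\})$. In \cite{HZ26} the sizes $|F_{n_i}|$, rather than the indices $n_i$, are required to be large. This gives the same notion because $|F_n|\to\infty$.

If $\lambda>\htop(Z,\cU,\{F_n\})$, then $N(\cU^{F_n},Z)e^{-\lambda|F_n|}\to0$. Hence
\begin{equation}\label{dimtop}
\hdim(Z,\cU,\{F_n\})\le\htop(Z,\cU,\{F_n\}).
\end{equation}

\section{Proof of Theorem \ref{stable}}\label{sec-stable}

The following estimate treats stable sets and fibres together. Stable sets are the case $\pi=\mathrm{id}$, and fibres are the case $\eta=0$.

\begin{prop}\label{key}
Let $\pi:(X,G)\to(Y,G)$ be a factor map, $\{F_n\}$ a tempered F\o lner sequence, $\cU\in\Cov X$ and $\eta\ge0$. Put
\[
H=\sup_{y\in Y}\hdim(\pi^{-1}\Gamma_\eta(y),\cU,\{F_n\}).
\]
For every $a>H$ there are $\rho>\eta$ and a boundary function $b$ such that
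\begin{equation}\label{bound}
\log N(\cU^F,\pi^{-1}B^F_\rho(y))\le a|F|+b(F)\qquad\text{for all finite }F\subset G\text{ and all }y\in Y.
\end{equation}
\end{prop}

We first use compactness to pass from stable sets to Bowen balls.

\begin{lemma}\label{compact}
In the setting of Proposition~\ref{key}, let $\lambda>H$ and $p\in\N$. There are $r>\eta$ and a finite $K\subset G$ such that, for each $y\in Y$, the set $\pi^{-1}B^K_r(y)$ is covered by finitely many sets $U_i\in\cU^{F_{n_i}}$ with
\[
n_i\ge p,\qquad F_{n_i}\subset K,\qquad\sum_i e^{-\lambda|F_{n_i}|}<1.
\]
\end{lemma}

\begin{proof}
Let $K_m$ be finite sets increasing to $G$. Suppose that for every $m$ the conclusion fails for $K=K_m$ and $r=\eta+1/m$ at some point $y_m$. Along a subsequence, $y_m\to y$. Since $\lambda>H$, the compact set $\pi^{-1}\Gamma_\eta(y)$ has a finite cover by open sets $U_i\in\cU^{F_{n_i}}$ with $n_i\ge p$ and $\sum_i e^{-\lambda|F_{n_i}|}<1$. For large $m$ all the $F_{n_i}$ lie in $K_m$, so there is a point
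\[
x_m\in\pi^{-1}B^{K_m}_{\eta+1/m}(y_m)\setminus\bigcup_iU_i .
\]
Any limit point of the $x_m$ along our subsequence lies in $\pi^{-1}\Gamma_\eta(y)\setminus\bigcup_iU_i$, which is empty. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{key}]
Fix $H<\lambda<\mu<a$. Define $\theta\in(0,\frac12)$ by $\lambda=(1-2\theta)\mu$, and let $c>1$ be the constant of Lemma~\ref{maximal}. Call $t\ge0$ \emph{admissible} if \eqref{bound} holds with $\mu+t$ in place of $a$, for some $\rho>\eta$ and some boundary function $b$. Clearly $\log|\cU|$ is admissible. We show that
\[
\text{if $t$ is admissible, then so is $(1-1/c)\,t$.}
\]
Finitely many applications give an admissible $t\le a-\mu$, which proves the proposition.

Let $t$ be admissible, with $\rho$ and $b$. Choose $p$ so that $b(F_n)\le\theta\mu|F_n|$ for all $n\ge p$. Take $r$ and $K$ from Lemma~\ref{compact}. Decreasing $r$, we may assume $\eta<r\le\rho$. Fix a finite $F\subset G$ and $y\in Y$, and put $Z=\pi^{-1}B^F_r(y)$. For $A\subset F$ write
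\[
f(A)=\log N(\cU^A,Z),\qquad \Phi(A)=f(A)-\mu|A|-b(A).
\]
From now on, let $A\subset F$ be a set at which $\Phi$ is largest.

\smallskip

\emph{Step 1: $A$ misses a fixed proportion of $F$.} Let $g$ satisfy $Kg\subset F$. Then $gZ\subset\pi^{-1}B^K_r(gy)$. Take the cover $\{U_i\}$ of the latter set given by Lemma~\ref{compact}, and put $T_i=F_{n_i}g\subset F$. The sets $g^{-1}U_i\in\cU^{T_i}$ cover $Z$. The intersection of $g^{-1}U_i$ with an element of $\cU^{A\setminus T_i}$ lies in an element of $\cU^A$, so
\[
e^{f(A)}\le\sum_i e^{f(A\setminus T_i)}.
\]
Since $\sum_ie^{-\lambda|T_i|}<1$, one of the sets $T=T_i$ satisfies $f(A)-f(A\setminus T)<\lambda|T|$. The inequality $\Phi(A\setminus T)\le\Phi(A)$, together with \eqref{boundary} and the choice of $p$, now gives
\[
\mu|A\cap T|\le f(A)-f(A\setminus T)+b(T)<(\lambda+\theta\mu)|T|=(1-\theta)\mu|T|.
\]
Thus more than $\theta|T|$ points of $T=F_{n_i}g$ lie in $F\setminus A$. Such a set $T$ exists for every $g$ with $Kg\subset F$. Hence \eqref{interior} and Lemma~\ref{maximal}, with $S=F\setminus A$, yield
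\begin{equation}\label{miss}
|F|-b_K(F)\le c\,|F\setminus A|.
\end{equation}

\emph{Step 2: the improved bound.} Since $Z\subset\pi^{-1}B^A_\rho(y)$ and $t$ is admissible, we have $\Phi(A)\le t|A|$. By maximality and \eqref{miss},
\[
\Phi(F)\le\Phi(A)\le t|A|\le\Bigl(1-\frac1c\Bigr)t|F|+\frac tc\,b_K(F).
\]
As $F$ and $y$ were arbitrary, this says that $(1-1/c)t$ is admissible, with radius $r$ and boundary function $b+\frac tc b_K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{stable}]
Put $D(\varepsilon)=\sup_{x\in X}\hdim(\Gamma_\varepsilon(x),\{F_n\})$. This is non-decreasing in $\varepsilon$, so the limit in the theorem is $\inf_{\varepsilon>0}D(\varepsilon)$.

Given $\varepsilon>0$, choose $\cV\in\Cov X$ whose elements have diameter at most $\varepsilon$. Each element of $\cV^{F_n}$ lies in some $B^{F_n}_\varepsilon(x)$. For any $\cU\in\Cov X$ and any $a>D(\varepsilon)$, Proposition~\ref{key} with $\pi=\mathrm{id}$ and $\eta=\varepsilon$ therefore gives $h(G,\cU|\cV)\le a$, because $b(F_n)=o(|F_n|)$. Hence $h^*(X,G)\le D(\varepsilon)$.

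Conversely, given $\cV\in\Cov X$, choose $\varepsilon>0$ such that every closed ball of radius $\varepsilon$ lies in an element of $\cV$. For all $x$ and $n$, the set $\Gamma_\varepsilon(x)\subset B^{F_n}_\varepsilon(x)$ lies in an element of $\cV^{F_n}$. By \eqref{dimtop}, $D(\varepsilon)\le\sup_{\cU}h(G,\cU|\cV)$. Hence $\inf_{\varepsilon>0}D(\varepsilon)\le h^*(X,G)$.
\end{proof}

\begin{remark}
The last paragraph applies equally to the larger sets $\bigcap_nB^{F_n}_\varepsilon(x)$. So Theorem~\ref{stable} also holds for this variant of the stable sets, which is considered in \cite{DWZ25,HZ26}.
\end{remark}

\section{Proof of Theorem \ref{image}}\label{sec-image}

Here $\{F_n\}$ need not be tempered, but it has a tempered subsequence $\{F'_n\}$. Indeed, once $F'_1,\dots,F'_{j-1}$ are chosen, the set $L=\bigcup_{i<j}(F'_i)^{-1}$ is finite, and $|LF_n|\le|F_n|+b_L(F_n)\le2|F_n|$ for all large $n$. Since \eqref{bound} concerns all finite sets, we can obtain it from $\{F'_n\}$ and use it along $\{F_n\}$.

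\begin{proof}[Proof of Theorem~\ref{image}]
We may assume that the right-hand side is finite. Fix $\cU\in\Cov X$, $\tau>0$ and
\[
\lambda>\hdim(\pi(E),\{F_n\}),\qquad a>\sup_{y\in Y}\htop(\pi^{-1}(y),\{F_n\}).
\]
Passing to a subsequence does not increase $\htop$, so $a>\sup_y\hdim(\pi^{-1}(y),\cU,\{F'_n\})$ by \eqref{dimtop}. As $\Gamma_0(y)=\{y\}$, Proposition~\ref{key} with $\eta=0$ provides $\rho>0$ and $b$ satisfying \eqref{bound}.

Choose $\cV\in\Cov Y$ whose elements have diameter at most $\rho$. By \eqref{bound}, for all large $n$ the preimage of each element of $\cV^{F_n}$ is covered by at most $e^{(a+\tau)|F_n|}$ elements of $\cU^{F_n}$. Lifting covers of $\pi(E)$ in this way gives, for all large $p$,
\[
M_{\lambda+a+\tau,p}(E,\cU)\le M_{\lambda,p}(\pi(E),\cV)=0.
\]
Thus $\hdim(E,\cU,\{F_n\})\le\lambda+a+\tau$, and the theorem follows.
\end{proof}

\section{Proof of Theorem \ref{fibre}}\label{sec-fibre}

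The formula holds for each open cover separately.

\begin{proof}[Proof of Theorem~\ref{fibre}]
Fix $\cU\in\Cov X$ and put $H=\sup_{y\in Y}\hdim(\pi^{-1}(y),\cU,\{F_n\})$. By \eqref{dimtop}, $H\le\htop(G,\cU|\pi)$. Since $\pi^{-1}(y)\subset\pi^{-1}B^{F_n}_\rho(y)$, Proposition~\ref{key} with $\eta=0$ gives $\htop(G,\cU|\pi)\le a$ for every $a>H$. Hence $\htop(G,\cU|\pi)=H$. Now take the supremum over $\cU$.
\end{proof}

\section{Proof of Theorem \ref{example}}\label{sec-example}

We force long blocks of zeros on a set of small density, and let the F\o lner sequence try every position of these blocks. Intervals of coordinates are intervals of integers.

\begin{proof}[Proof of Theorem~\ref{example}]
Let
\[
P=\bigcup_{k\ge1}\ \bigcup_{l\in\Z\text{ odd}}[\,l\cdot16^k,\ l\cdot16^k+3\cdot2^k).
\]
Only blocks with $1\le l\le n/16^k$ meet $[1,n]$, so $|P\cap[1,n]|\le\sum_{k\ge1}3n\cdot8^{-k}<n/2$. Let $\sigma$ be the shift on $[0,1]^\Z$. Let $X$ be the closure of the union of the orbits of all points vanishing on $P$. For every $x\in X$ and $k\ge1$,
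\begin{equation}\label{zeros}
x\text{ vanishes on }[j-2^k,\,j+2^{k+1})\text{ for some }0\le j<2\cdot16^k,
\end{equation}
because this condition is closed and holds on each of those orbits.

Let $\{F_n\}$ list the intervals $I_{k,j}=[j,j+2^k)$, for $k\ge1$ and $0\le j<2\cdot16^k$, in order of increasing $k$. Their lengths tend to infinity, so they form a F\o lner sequence. If $F_n=I_{k,j}$, then $|F_n|=2^k$ and $n\le3\cdot16^k$, so \eqref{growth} holds.

Given $\cU\in\Cov X$, choose $U\in\cU$ containing the zero sequence. For large $k$, the set $U$ contains every point of $X$ vanishing on $[-2^k,2^k]$. By \eqref{zeros}, the $2\cdot16^k$ sets $\bigcap_{i\in I_{k,j}}\sigma^{-i}U$ then cover $X$. Since $2\cdot16^ke^{-\lambda2^k}\to0$ for every $\lambda>0$, we get $\hdim(X,\{F_n\})=0$.

Given $\cV\in\Cov X$, choose $V\in\cV$ containing the zero sequence, and $\varepsilon\in(0,1)$ with $X\cap[0,\varepsilon]^\Z\subset V$. Let $m\in\N$, and choose $\cU\in\Cov X$ such that $|x_0-x'_0|<\varepsilon/m$ whenever $x,x'$ lie in one element of $\cU$. Consider the points whose coordinates lie in $\{\varepsilon/m,2\varepsilon/m,\dots,\varepsilon\}$ on $[1,n]\setminus P$ and vanish elsewhere. There are at least $m^{n/2}$ of them, and all belong to $\bigcap_{i=1}^n\sigma^{-i}V$. No two lie in one element of $\cU^{[1,n]}$. Computing along the F\o lner sequence $\{[1,n]\}$, we obtain $h(\Z,\cU|\cV)\ge\frac12\log m$. As $m$ and $\cV$ are arbitrary, $h^*(X,\Z)=\infty$.
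\end{proof}

\begin{thebibliography}{DWZ25}

\bibitem[Bow73]{Bow73}
R.~Bowen. Topological entropy for noncompact sets.
\emph{Trans. Amer. Math. Soc.}, 184:125--136, 1973.

\bibitem[DWZ25]{DWZ25}
D.~Dou, Y.~Wang, and G.~Zhang. New characterizations of topological conditional entropy for actions of amenable groups.
\emph{Fund. Math.}, 271(1):71--96, 2025.

\bibitem[DZ17]{DZ17}
D.~Dou and R.~Zhang. A note on dimensional entropy for amenable group actions.
arXiv:1712.06152, 2017.

\bibitem[HZ26]{HZ26}
X.~He and G.~Zhang. Dimensional entropy of amenable group actions over stable sets and fibres.
arXiv:2606.28681, 2026.

\bibitem[HZZ26]{HZZ26}
X.~He, G.~Zhang, and R.~Zhang. Metric mean dimension of amenable group actions: localization and non-uniformity.
arXiv:2606.13270, 2026.

\bibitem[Kar01]{Kar01}
A.~Karlsson. Non-expanding maps and Busemann functions.
\emph{Ergodic Theory Dynam. Systems}, 21(5):1447--1457, 2001.

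\bibitem[Lin01]{Lin01}
E.~Lindenstrauss. Pointwise theorems for amenable groups.
\emph{Invent. Math.}, 146(2):259--295, 2001.

\bibitem[Mis76]{Mis76}
M.~Misiurewicz. Topological conditional entropy.
\emph{Studia Math.}, 55(2):175--200, 1976.

\bibitem[OW87]{OW87}
D.~S. Ornstein and B.~Weiss. Entropy and isomorphism theorems for actions of amenable groups.
\emph{J. Analyse Math.}, 48:1--141, 1987.

\bibitem[OZ11]{OZ11}
P.~Oprocha and G.~Zhang. Dimensional entropy over sets and fibres.
\emph{Nonlinearity}, 24(8):2325--2346, 2011.

\bibitem[QLZ26]{QLZ26}
Y.~Qu, B.~Liang, and G.~Zhang. Finite thickening of Ornstein--Weiss limits and relative mean dimension.
arXiv:2612.05274, 2026.

\bibitem[Ros22]{Ros22}
M.~Rosenfeld. Finding lower bounds on the growth and entropy of subshifts over countable groups.
arXiv:2204.00394, 2022.

\bibitem[Wei03]{Wei03}
B.~Weiss. Actions of amenable groups. In \emph{Topics in Dynamics and Ergodic Theory}, London Math. Soc. Lecture Note Ser. 310, pages 226--262. Cambridge Univ. Press, 2003.

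\bibitem[ZC16]{ZC16}
D.~Zheng and E.~Chen. Bowen entropy for actions of amenable groups.
\emph{Israel J. Math.}, 212(2):895--911, 2016.

\end{thebibliography}

\end{document}
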